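\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Four-cycle Theorem for Mechanisms in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit the combinatorial theory of low Cayley complexity (LCC) for 1-degree-of-freedom tree-decomposable graphs, due to Sitharam, Wang, Sims and Gao. Its three theorems follow by short inductions from one elementary description of the four-cycles that a construction step creates.
(1) We prove the Four-cycle Theorem by showing that the graph can be grown from any one of its four-cycles.
(2) We show that a graph with at least four clusters is LCC exactly when its four-cycles cover it and form a connected family. No base nonedge appears in this condition, so LCC is independent of the base nonedge.
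(3) We prove that LCC and planarity agree on 1-path $K_3$-free graphs by drawing the graph, without using forbidden minors.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A \emph{linkage} is a graph whose edges are bars of prescribed lengths, and a \emph{realization} places its vertices in the plane so that every bar has the right length. When the linkage has one degree of freedom (1-dof), its motion can be followed through the distance between two nonadjacent vertices. The values of this distance form the \emph{Cayley configuration space} over that nonedge.

The linkages considered here are built from a \emph{base nonedge} by attaching two rigid clusters at a time. The endpoints of the Cayley configuration space occur when such a pair of clusters is fully stretched or folded, and they are found by realizing an \emph{extreme graph} associated with the pair \cite{SWSG}. \emph{Low Cayley complexity (LCC)} means that every extreme graph is tree-decomposable, and so can be realized by ruler and compass. It is a property of graphs, and lengths play no further part in this paper.

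\subsection{State of the Art and Motivation}

The central result on LCC is the Four-cycle Theorem of Sitharam, Wang, Sims and Gao \cite{SWSG}, which replaces the condition on extreme graphs by a local test at each construction step. It underlies their recognition algorithm and the CayMos software \cite{WS}. Two theorems accompany it: LCC does not depend on the base nonedge, and it is equivalent to planarity on a natural subclass. The proofs we know of, in \cite{SWSG} and \cite{SWG}, treat the three results by separate methods.

(a) For the Four-cycle Theorem, the graph is constructed a second time from an earlier base pair, and this second construction is rearranged to begin with a given four-cycle.

(b) For independence of the base nonedge, constructions from two base nonedges are compared, with a case analysis of how the last step of one meets the first two steps of the other.

(c) For planarity, Kuratowski's theorem is combined with several lemmas and with minimal counterexample arguments for $K_{3,3}$ and for $K_5$.

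We use one observation for all three. If a step passes the local test, then \emph{every} four-cycle it creates shares two adjacent clusters with an older four-cycle. A statement about all four-cycles therefore passes directly from each step to the next.

\subsection{Organization}

Section \ref{sec:contributions} contains the definitions, the theorems and their relation to earlier work. Section \ref{sec:basic} proves the observation above. Sections \ref{sec:four-cycle}, \ref{sec:robust} and \ref{sec:planar} prove one theorem each. Appendix \ref{sec:appendix} verifies the standard facts about clusters that \cite{SWSG} takes as part of its setting.

\section{Basic Definitions, Contributions, Previous Work}
\label{sec:contributions}

\subsection{Basic Definitions}

The notions below are those of \cite{SWSG,SWG}. The words \emph{hinge}, \emph{spans} and \emph{supported} and the symbol $\to$ are our shorthand. Graphs are finite and simple, and $G\cup f$ denotes $G$ with the pair $f$ added as an edge.

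\begin{definition}[Tree-decomposable graphs and clusters]
The \emph{tree-decomposable} graphs are generated from single edges by the following rule: take the union of three of them that pairwise share exactly one vertex, these three vertices being distinct. A \emph{base nonedge} of $G$ is a nonedge $f$ for which $G\cup f$ is tree-decomposable, and $G$ is \emph{1-dof tree-decomposable} if it has one. The \emph{clusters} of $G$ are its maximal tree-decomposable subgraphs.
\end{definition}

From now on $G$ is 1-dof tree-decomposable.

\begin{definition}[Hinges and four-cycles]
A \emph{hinge} is the union of two clusters with exactly one common vertex, its \emph{pivot}. A pair of vertices \emph{spans} the hinge if it has one vertex in each of the two clusters and avoids the pivot. A \emph{four-cycle} is the union of four cyclically ordered clusters in which each shares a vertex with the next, these four vertices being distinct. Consecutive clusters of a four-cycle are \emph{adjacent}.
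\end{definition}

\begin{definition}[Constructions]
A \emph{step} replaces a subgraph $X$ of $G$ by $X\cup D$, where $D$ is a hinge and $V(D)\cap V(X)$ is a pair spanning $D$. We write $X\to Y$ if $Y$ is obtained from $X$ by zero or more steps. In this notation a pair of vertices is regarded as a graph without edges. A \emph{construction} of $G$ from $f=(v_0,v_0')$ is a sequence of steps
\[
f=G_0,\ G_1,\ \dots,\ G_n=G,\qquad G_k=G_{k-1}\cup D_k .
\]
The pivot $v_k$ of $D_k$ is the \emph{step vertex}, and $e_k=(u_k,w_k)=V(D_k)\cap V(G_{k-1})$ is the \emph{base pair}. The step is also written $v_k\triangleleft(u_k,w_k)$. It lies in \emph{level} $L_1$ if $e_k=f$, and in level $L_2$ or higher otherwise.
\end{definition}

\begin{definition}[Low Cayley complexity]
Given a construction from $f$, its \emph{$k^{th}$ extreme graph} is $G_{k-1}\cup e_k$. If every extreme graph is tree-decomposable, then $G$ is \emph{LCC on $f$}. We call $G$ \emph{LCC} if it is LCC on some base nonedge.
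\end{definition}

\begin{definition}[Supported steps]
Step $k$ is \emph{supported} if $e_k$ is contained in two adjacent clusters of some four-cycle in $G_{k-1}$.
\end{definition}

A tree-decomposable graph with more than one edge contains a triangle. So if $G$ is $K_3$-free, its clusters are its edges, and step $k$ joins one new vertex $v_k$ to $u_k$ and $w_k$. We need the next notion only in this case, where the general definition \cite[Sections 2 and 5]{SWG} takes the following form.

\begin{definition}[1-Path]
A $K_3$-free graph $G$ is \emph{1-path} if it has a construction in which exactly one step vertex has degree two in $G$.
\end{definition}

\subsection{Contributions}

Theorem \ref{thm:four-cycle}, proved in Section \ref{sec:four-cycle}, is the main result. Its first part applies to every construction, and its second part is the formulation in \cite[Theorem 2]{SWSG}.

\begin{theorem}[Four-cycle Theorem]
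\label{thm:four-cycle}
Fix any construction of a 1-dof tree-decomposable graph $G$ from a base nonedge $f$. Then $G$ is LCC on $f$ if and only if every step $k\ge3$ is supported.

Consequently, if $G$ has at least six clusters, it is LCC if and only if it has a construction in which every step of level $L_2$ or higher is supported.
\end{theorem}

A \emph{chain} is a sequence of four-cycles in which consecutive members contain a common hinge. Call $G$ \emph{chained} if every cluster lies in a four-cycle and any two four-cycles are joined by a chain. Theorem \ref{thm:robust}, proved in Section \ref{sec:robust}, obtains \cite[Theorem 1]{SWSG} from a characterization that mentions no construction.

\begin{theorem}[Robustness of LCC]
\label{thm:robust}
Fix any construction of a 1-dof tree-decomposable graph $G$ from a base nonedge $f$. Then $G$ is LCC on $f$ if and only if $G$ is chained or has fewer than four clusters. Hence LCC depends neither on the base nonedge nor on the order of the steps.
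\end{theorem}

Theorem \ref{thm:planar}, proved in Section \ref{sec:planar}, contains \cite[Theorem 3]{SWSG}. One of the two implications does not need the 1-path hypothesis.

\begin{theorem}[LCC and planarity]
\label{thm:planar}
Let $G$ be a $K_3$-free 1-dof tree-decomposable graph. If $G$ is planar, then it is LCC. If $G$ is LCC and 1-path, then it is planar.
\end{theorem}

\subsection{Relation to Other Works}

The three theorems of \cite{SWSG} reproved here also appear in the companion paper \cite{SWG}. Gao and Sitharam \cite{GS} had earlier obtained robustness and a forbidden minor characterization for Henneberg-I graphs. Uniqueness of clusters goes back to Fudos and Hoffmann \cite{FH}. We do not revisit the results of \cite{SWSG} on realizations and motion paths.

Two short arguments are retained from \cite{SWSG,SWG}: the proof that LCC forces steps to be supported, and the observation that the last step contributing to a four-cycle contributes two adjacent clusters. Their recognition algorithm also keeps a list of hinges that lie in four-cycles. The simplification here comes from Lemma \ref{lem:new}(c) and the inductions over all four-cycles that it permits. We have not seen the characterization by chains elsewhere. Building a quadrangulation by inserting vertices of degree two into faces, as in Section \ref{sec:planar}, is standard; see for example \cite[Section 5]{FKMPR}.

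No result from these papers is assumed. The only outside facts we use are Euler's formula and the fact that the faces of a 2-connected plane graph are bounded by cycles, both in Section \ref{sec:planar}.

\section{Basic properties of clusters and four-cycles}
\label{sec:basic}

We begin with the standard facts that make the definitions meaningful. They are proved in Appendix \ref{sec:appendix}.

\begin{proposition}[Constructions and clusters]
\label{prop:basic}
\leavevmode
\begin{enumerate}
\item If $e\to X$ for a pair $e$, then $X\cup e$ is tree-decomposable. Conversely, $f\to G$ for every base nonedge $f$.
\item Two distinct clusters share at most one vertex. Two clusters that meet a third in different vertices are disjoint.
\end{enumerate}
\end{proposition}

By (2), clusters are edge-disjoint. So a construction uses each cluster once, and the clusters of $G_k$ are the $2k$ clusters added so far. Also by (2), a pair that spans a hinge lies in no single cluster. Thus $e_k$ is a nonedge and spans every hinge that contains it. Finally, opposite clusters of a four-cycle $Q$ are disjoint. Hence the hinges $H\subseteq Q$ are its pairs of adjacent clusters, and adding the other two clusters is a step:
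\begin{equation}
\label{eq:hinge}
H\to Q\quad\text{for every hinge $H$ in a four-cycle $Q$.}
\end{equation}

\begin{lemma}[Four-cycles created by a step]
\label{lem:new}
Fix a construction, and let $2\le k\le n$.
\begin{enumerate}[(a)]
\item The union of two distinct hinges spanned by the same pair is a four-cycle. In particular, $G_2$ is a four-cycle.
\item The four-cycles of $G_k$ that are not in $G_{k-1}$ are exactly the graphs $H\cup D_k$, where $H$ is a hinge of $G_{k-1}$ spanned by $e_k$.
\item If step $k$ is supported, then every such $H$ lies in a four-cycle of $G_{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the hinges be $S\cup T$ and $S'\cup T'$, with pivots $p$ and $p'$, and let the pair consist of $u\in S\cap S'$ and $w\in T\cap T'$. We use Proposition \ref{prop:basic}(2). If $S=S'$, then $p=p'$ because $T$ and $T'$ meet, and then $T=T'$ because both contain $p$ and $w$. So $S\ne S'$, and likewise $T\ne T'$. No cluster contains both $u$ and $w$, so the four clusters are distinct. Since $S$ and $S'$ share only $u$, we have $p\ne p'$. Thus $S,T,T',S'$ is a four-cycle with shared vertices $p,w,p',u$. This applies to $G_2$, as $e_2$ spans both $D_1$ and $D_2$.

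(b) Each $H\cup D_k$ is a four-cycle by (a). Conversely, let a four-cycle of $G_k$ use a cluster of $D_k$. This cluster has only one vertex in $G_{k-1}$, so one of its two neighbors in the four-cycle is the other cluster of $D_k$. The remaining two clusters form a hinge of $G_{k-1}$ containing $u_k$ and $w_k$.

(c) By hypothesis, $e_k$ spans some hinge $H'$ that lies in a four-cycle of $G_{k-1}$. Either $H=H'$, or $H\cup H'$ is a four-cycle by (a).
\end{proof}

\section{Theorem \ref{thm:four-cycle}: Growing an LCC graph from any four-cycle}
\label{sec:four-cycle}

The idea for the converse direction is that a step attached to the starting hinge of a construction does not interfere with that construction.

\begin{proof}[Proof of Theorem \ref{thm:four-cycle}]
Suppose $G$ is LCC on $f$, and let $k\ge3$. Then $G_{k-1}$ has a construction from $e_k$, and it has at least four clusters. The first two steps of this construction form a four-cycle by Lemma \ref{lem:new}(a), and $e_k$ spans the first hinge. So step $k$ is supported.

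Conversely, suppose every step $k\ge3$ is supported. We show by induction on $k\ge2$ that
\begin{equation}
\label{eq:grow}
Q\to G_k\quad\text{for every four-cycle $Q$ of $G_k$.}
\end{equation}
For $k=2$ we have $Q=G_2$. Let $k\ge3$. If $Q\subseteq G_{k-1}$, then $Q\to G_{k-1}\to G_k$. Otherwise, Lemma \ref{lem:new} gives $Q=H\cup D_k$, where $H$ is spanned by $e_k$ and lies in a four-cycle $Q'$ of $G_{k-1}$. By \eqref{eq:hinge} and induction, $H\to Q'\to G_{k-1}$. The same steps can be performed with $D_k$ present, because $D_k$ meets $G_{k-1}$ only in $e_k\subseteq V(H)$. They take $Q$ to $G_k$, which proves \eqref{eq:grow}.

For each $k\ge3$, the pair $e_k$ spans a hinge $H$ in a four-cycle $Q$ of $G_{k-1}$, so
\[
e_k\to H\to Q\to G_{k-1}.
\]
Also $e_1=G_0$ and $e_2\to G_1$. By Proposition \ref{prop:basic}(1), every extreme graph is tree-decomposable.

It remains to restate this in terms of levels. A step $k\ge3$ of level $L_1$ is always supported, since $f$ spans the hinge $D_1$ of $G_2$. So the condition on levels implies LCC. Conversely, if $G$ is LCC on $f$, perform the same steps from $e_2$, which also spans $D_1$. The first two steps are now in $L_1$, and the others are still supported.
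\end{proof}

\begin{remark}
The four-cycle supporting step $k$ must lie in $G_{k-1}$, as is made explicit in \cite[Theorem 4.1]{SWG}. For example, take single edges as clusters and the steps
\[
v_1,v_2\triangleleft(v_0,v_0'),\quad v_3\triangleleft(v_1,v_2),\quad v_4\triangleleft(v_0,v_3),\quad v_5\triangleleft(v_0',v_3),\quad v_6\triangleleft(v_4,v_5).
\]
Every base pair is a diagonal of a four-cycle of $G$. But $v_3$ is the only common neighbor of $v_4$ and $v_5$ in $G_5$, so $G$ is not LCC.
\end{remark}

\section{Theorem \ref{thm:robust}: A characterization of LCC without a base nonedge}
\label{sec:robust}

We track the property of being chained along one construction.

\begin{proof}[Proof of Theorem \ref{thm:robust}]
If $G$ has fewer than four clusters, then $n\le1$ and $G$ is LCC on $f$. Otherwise $G_2$ is a four-cycle, and so is chained. By Theorem \ref{thm:four-cycle}, it suffices to show for $k\ge3$ that
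\[
G_k\text{ is chained}\iff G_{k-1}\text{ is chained and step $k$ is supported.}
\]
Call a four-cycle of $G_k$ \emph{old} if it lies in $G_{k-1}$, and \emph{new} otherwise.

Assume the right side. By Lemma \ref{lem:new}, $D_k$ lies in a new four-cycle, and every new four-cycle shares a hinge with an old one. So $G_k$ is chained.

Assume the left side. Some chain joins $G_2$ to a new four-cycle, so some old four-cycle shares a hinge with a new one, $H\cup D_k$. That hinge can only be $H$, so step $k$ is supported. By Lemma \ref{lem:new}(c), a cluster of $G_{k-1}$ that lies in a new four-cycle also lies in an old one. Finally, take a chain in $G_k$ between two old four-cycles. Each maximal run of new four-cycles in it is entered through a hinge $H\subseteq G_{k-1}$ and left through a hinge $H'\subseteq G_{k-1}$, both spanned by $e_k$. Delete the run if $H=H'$, and otherwise replace it by the old four-cycle $H\cup H'$. The result is a chain in $G_{k-1}$ with the same ends. So $G_{k-1}$ is chained.
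\end{proof}

\section{Theorem \ref{thm:planar}: Planarity without forbidden minors}
\label{sec:planar}

In a $K_3$-free graph, hinges are paths with two edges and four-cycles are ordinary cycles of length four. One implication follows from Euler's formula. The other repeats the induction of Section \ref{sec:four-cycle} with drawings in place of constructions.

\begin{proof}[Proof of Theorem \ref{thm:planar}]
If $n\le2$, then $G$ is both planar and LCC, so let $n\ge3$.

Suppose $G$ is drawn in the plane without crossings, and let $k\ge3$. The graph $G_{k-1}$ arises from the cycle $G_2$ by adding vertices of degree two, so it is 2-connected. It has $k+1$ vertices and $2(k-1)$ edges, and therefore $k-1$ faces of total length $4(k-1)$. There are no triangles, so every face is bounded by a four-cycle. The path $D_k$ crosses one of these faces, and its ends are nonadjacent vertices of the boundary. Hence step $k$ is supported, and $G$ is LCC by Theorem \ref{thm:four-cycle}.

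Now suppose $G$ is LCC, and fix a construction as in the definition of 1-path. By Theorems \ref{thm:four-cycle} and \ref{thm:robust}, its steps $k\ge3$ are supported. Call a subgraph \emph{closed} if it contains $D_j$ whenever it contains $v_j$. We show by induction on $k\ge2$ that
\begin{center}
every four-cycle $Q$ of $G_k$ bounds a face in a plane drawing of some closed subgraph of $G_k$.
\end{center}
For $k=2$, take $G_2$ itself. For $k\ge3$ we may assume $Q\not\subseteq G_{k-1}$. By Lemma \ref{lem:new}, $Q=H\cup D_k$ with $H$ in a four-cycle $Q'$ of $G_{k-1}$. By induction, $Q'$ bounds a face in a drawing of a closed subgraph $P\subseteq G_{k-1}$. Draw the path $D_k$ across that face. Then $P\cup D_k$ is closed, and $Q$ bounds one of its faces.

The vertex $v_n$ lies on a four-cycle by Lemma \ref{lem:new}(b), so it lies in a closed planar subgraph. It has degree two, so every other step vertex has larger degree and belongs to the base pair of a later step. By descending induction on $j$, this subgraph contains every $D_j$. It is therefore all of $G$.
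\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:basic} (constructions and clusters)}
\label{sec:appendix}

The earlier proofs rely on these facts as well. We verify them so that the paper is self-contained.

\begin{proof}[Proof of Proposition \ref{prop:basic}]
If $X\cup e$ is tree-decomposable and a step attaches a hinge to $X$, then $X\cup e$ and the two new clusters satisfy the generating rule. This proves the first half of (1).

Let $f$ be a base nonedge. Unless $G\cup f$ is a single edge, it has three parts. One contains $f$, and the other two are attached to it in the manner of a step. By induction, $G$ is built from $f$ by steps that each add two tree-decomposable \emph{pieces}, not yet known to be clusters. Use as few steps as possible. Then no base pair lies in a single earlier piece, since that piece could absorb the two pieces of the step.

A piece has one vertex in the graph to which it is attached, and one in common with its partner in the step. So two pieces share at most one vertex. Moreover, no three pieces meet pairwise in three distinct vertices. Otherwise a latest of the three would have its partner among them, and the third would be an earlier piece containing their base pair. These two facts give (2) for pieces.

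By induction, every tree-decomposable subgraph of $G$ lies in one piece. This is clear for an edge. Otherwise its three parts lie in pieces, which cannot all be distinct by the previous paragraph. So two of them coincide, and the third shares two vertices with that piece and hence equals it. The pieces are therefore exactly the clusters, which proves (2) and the second half of (1).
\end{proof}

\end{document}
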